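\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sequential extensions and the Pytkeev property]{Sequential extensions and the Pytkeev property in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

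\begin{document}

\begin{abstract}
For Polish $X$, the space $C(X)$ with the compact-open topology embeds in a sequential, sequentially compact Hausdorff space with the strong Pytkeev property. Among metrizable spaces $X$, this conclusion characterizes the separable consonant ones. For the topology of pointwise convergence, we show that the Pytkeev property of $C(X)$ makes all finite powers of $X$ Hurewicz and Rothberger. This refutes a conjecture of Tsaban and Zdomskyy.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a nonempty Tychonoff space and $\N=\{1,2,\dots\}$. We write $C_k(X)$ and $C_p(X)$ for the group $C(X)$ of continuous real functions on $X$, with the compact-open and the pointwise topology, respectively. Basic neighborhoods of the zero function $\zero$ have the form
$$[K;n]=\{f\in C(X) : |f(x)|<1/n\text{ for all }x\in K\},$$
where $K$ is compact in the first case and finite in the second.

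A space $Y$ has the \emph{Pytkeev property} if, whenever $y\in\cl A\sm A$, there are countably many infinite subsets of $A$ such that every neighborhood of $y$ includes one of them. It has the \emph{strong Pytkeev property} if every $y\in Y$ admits a countable family $\cN$ such that, whenever $O$ is open and $y\in O\cap\cl A\sm A$, some member of $\cN$ lies in $O$ and has infinite intersection with $A$. A space is \emph{sequential} if its sequentially closed subsets are closed, and \emph{subsequential} if it embeds in a sequential $T_1$ space. Pytkeev \cite{Pyt} proved that subsequential spaces have the property named after him. The converse fails even for spaces with the strong Pytkeev property (see \cite{BL}).

Tsaban and Zdomskyy \cite{TZ} established the strong Pytkeev property of $C_k(X)$ for Polish $X$. Their theorem was extended to \v{C}ech-complete Lindel\"of spaces by Gabriyelyan, K\c{a}kol and Leiderman \cite{GKL}, and to $\aleph_0$-spaces, which include all separable metrizable spaces, by Banakh \cite{Ban}. Banakh and Leiderman \cite{BL} treated more general ranges, and Gartside and Morgan \cite{GM} characterized the domains $X$ for which the conclusion holds.

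In Section \ref{Ck} we strengthen the conclusion. By a theorem of Pol \cite{Pol}, $C_k(\NN)$ is not sequential (see also \cite{GTZ}). We prove that, nevertheless, for every Polish $X$ the space $C_k(X)$ lies inside a sequential Hausdorff space which itself has the strong Pytkeev property. We characterize the Tychonoff spaces $X$ with $C_k(X)$ subsequential. For coanalytic sets of reals, the condition turns out to be exactly that $X$ is Polish. We also show that ``Hausdorff'' cannot be improved to ``regular'' unless $C_k(X)$ is metrizable.

\medskip

Concerning $C_p(X)$, it was conjectured in \cite{TZ} that, under the Continuum Hypothesis, the Pytkeev property does not force $X$ to be Menger. We prove in ZFC that it does (Section \ref{Cp}).

\section{The compact-open topology}\label{Ck}

A family $\cD$ of open subsets of $X$ is \emph{Scott closed} if it is closed under open subsets and directed unions. The space $X$ is \emph{consonant} if, for each Scott closed $\cD$, an open set belongs to $\cD$ as soon as each of its compact subsets lies in a member of $\cD$. This notion is due to Dolecki, Greco and Lechicki \cite{DGL}, who proved that \v{C}ech-complete spaces are consonant.

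\begin{thm}\label{main}
For a metrizable space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is separable and consonant.
\item $C_k(X)$ is subsequential.
\item $C_k(X)$ embeds in a sequential, sequentially compact Hausdorff space with the strong Pytkeev property.
\end{enumerate}
All three hold when $X$ is Polish.
\end{thm}

We derive this from Theorems \ref{delta}, \ref{cons} and \ref{haus}, none of which assumes metrizability. ``Almost all'' means all but finitely many.

\begin{defn}
For filters $\cF_1,\cF_2,\dots$ on a set $A$, let
$$\lim_n\cF_n=\{B\sbst A : B\in\cF_n\text{ for almost all }n\}.$$
The \emph{iterated filters} on $A$ form the smallest family that contains the principal ultrafilters and is closed under this operation.
\end{defn}

By induction, every iterated filter has a countable member, and the image of an iterated filter under any map is iterated. A filter on $A\sbst Y$ is identified with the filter it generates on $Y$.

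We will twice define a topology as follows. Certain injective sequences in a set $S$ are declared \emph{basic} and are assigned one or more limits, in a way that is inherited by subsequences. A set is closed if it contains the assigned limits of all basic sequences lying in it. This gives a $T_1$ topology in which basic sequences converge to their assigned limits. It is therefore sequential.

The next lemma is essentially known \cite{FR,GU}. We prove the form that we need.

\begin{lem}\label{crit}
A $T_1$ space $Y$ is subsequential if, and only if, for all $A\sbst Y$ and $y\in\cl A$, some iterated filter on $A$ converges to $y$.
\end{lem}
\begin{proof}
Let $S\supseteq Y$ be sequential. The set of points of $S$ that are limits of iterated filters on $A$ includes $A$ and is sequentially closed. Hence it includes $\cl A$.

For the converse, let $S$ be the set of iterated filters on $Y$, and identify points of $Y$ with principal ultrafilters. Assign the limit $\cF$ to an injective sequence $(\cF_n)$ if each open subset of $Y$ that belongs to $\cF$ belongs to almost all $\cF_n$. For open $U\sbst Y$, the set $\{\cF\in S : U\in\cF\}$ is open in $S$ and has trace $U$ on $Y$.

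It remains to show that if $C$ is closed in $S$, then $A=C\cap Y$ is closed in $Y$. Every iterated filter $\cG$ on $A$ is included in some $\cG'\in C$ that is either a principal ultrafilter, or equal to $\lim_n\cF_n$ for an injective sequence $(\cF_n)$ in $C$. This follows by induction: if $\cG=\lim_n\cG_n$, take a constant or injective subsequence $(\cG'_{n_i})$ and put $\cG'=\lim_i\cG'_{n_i}$. Now let $y$ be in the closure of $A$ in $Y$, and choose $\cG$ converging to $y$. Then $\cG'$ converges to $y$. In the first case $\cG'=y$, since $Y$ is $T_1$. In the second, $y$ is an assigned limit of $(\cF_n)$. Either way, $y\in C$.
\end{proof}

For a family $\cU$ of open subsets of $X$, write $\cU_K=\{U\in\cU : K\sbst U\}$. We call $\cU$ a \emph{$k$-cover} if $\cU_K\ne\emptyset$ for all compact $K\sbst X$. We allow $X\in\cU$.

\begin{defn}
A filter $\cF$ on $\cU$ \emph{captures} an open set $V$ if $\cU_K\in\cF$ for all compact $K\sbst V$. An open set is \emph{good} for $\cU$ if some iterated filter on $\cU$ captures it. The space $X$ has \emph{property $\delta_k$} if $X$ is good for each of its open $k$-covers.
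\end{defn}

This is an analogue, for compact sets, of the property $\delta$ of Gerlits and Nagy \cite{GN}. We record two facts.
\begin{itemize}
\item[(a)] A union of open sets captured by $\cF$ is captured by $\cF$. Indeed, a compact subset of the union is a finite union of compact sets, each lying in one of the open sets.
\item[(b)] The union of an increasing sequence of good sets is good. Indeed, if $\cF_n$ captures $V_n$, then $\lim_n\cF_n$ captures $\bigcup_nV_n$.
\end{itemize}

\begin{thm}\label{delta}
$C_k(X)$ is subsequential if, and only if, $X$ has property $\delta_k$.
\end{thm}
\begin{proof}
Assume $\delta_k$. By homogeneity, it is enough to check the criterion of Lemma \ref{crit} at $\zero$. Let $\zero\in\cl A$. For each $n$, the sets $f^{-1}(-1/n,1/n)$, $f\in A$, form a $k$-cover. Take an iterated filter on this cover that captures $X$, and send each member of the cover to a function defining it. The image is an iterated filter $\cF_n$ on $A$ containing $A\cap[K;n]$ for all compact $K$. Then $\lim_n\cF_n$ converges to $\zero$.

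Conversely, let $\cU$ be an open $k$-cover. Let $A$ consist of all $f\in C(X)$ such that $f^{-1}(-1,1)$ lies in some $U_f\in\cU$. If $K$ is compact and $K\sbst U\in\cU$, some continuous function is $0$ on $K$ and $1$ off $U$. Thus $\zero\in\cl A$. Take an iterated filter on $A$ converging to $\zero$. Its image under $f\mapsto U_f$ captures $X$.
\end{proof}

A continuous map $\pi:M\to X$ is \emph{compact-covering} if every compact subset of $X$ lies in the image of a compact set. Composition with $\pi$ then embeds $C_k(X)$ in $C_k(M)$.

\begin{cor}\label{polish}
If $X$ is Polish, then $C_k(X)$ is subsequential.
\end{cor}
\begin{proof}
As in \cite{TZ}, we may assume that $X=\NN$, since every Polish space is a compact-covering image of $\NN$. Fix an open $k$-cover $\cU$. For a finite sequence $s$, let $V_s=\{x\in\NN : x(i)\le s(i)\text{ for all }i\le|s|\}$. This is the increasing union of the sets $V_{s^\frown n}$, $n\in\N$. If $V_\emptyset=\NN$ is not good, then (b) yields $h\in\NN$ such that no $V_{h\restriction n}$ is good. But some $U\in\cU$ includes the compact set $\{x : x\le h\}$, and by compactness $V_{h\restriction n}\sbst U$ for some $n$. The principal ultrafilter at $U$ captures $V_{h\restriction n}$, a contradiction.
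\end{proof}

The space $X$ has \emph{pointwise countable type} if every open set is a union of compact sets that have countable neighborhood bases in $X$. First countable spaces and \v{C}ech-complete spaces are of this kind.

\begin{thm}\label{cons}
If $X$ is Lindel\"of and consonant, then $C_k(X)$ is subsequential. The converse holds when $X$ has pointwise countable type.
\end{thm}
\begin{proof}
Let $X$ be Lindel\"of and consonant, and let $\cU$ be an open $k$-cover. Let $\cD$ consist of the open sets $V$ such that every closed subset of $X$ lying in $V$ is included in a good set. Then $\cU\sbst\cD$, and $\cD$ is closed under open subsets. Suppose that a closed set $C$ is covered by a directed subfamily of $\cD$. By regularity and the Lindel\"of property, $C$ is covered by open sets $W_1\sbst W_2\sbst\cdots$ such that each $\cl{W_n}$ lies in a member of $\cD$. Each $W_n$ is good, and by (b) so is their union. Thus $\cD$ is Scott closed. Consonance gives $X\in\cD$, so $X$ is good, and Theorem \ref{delta} applies.

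Now let $X$ have pointwise countable type and property $\delta_k$. Since iterated filters have countable members, every open $k$-cover has a countable subcover. Applying this to the finite unions of members of an open cover, we see that $X$ is Lindel\"of. Fix a Scott closed family $\cD$.

\begin{lem}\label{scott}
Every open set that is good for $\cD$ belongs to $\cD$.
\end{lem}
\begin{proof}
We use induction on the iterated filter $\cF$ capturing the open set $V$. If $\cF$ is principal at $D\in\cD$, then $V\sbst D$.

Let $\cF=\lim_n\cF_n$. Let $V_k$ be the union of the open subsets of $V$ that are captured by all $\cF_n$ with $n\ge k$. By (a) and the induction hypothesis, $V_k\in\cD$. These sets increase, so it suffices to show that they cover $V$.

Suppose that $x\in V\sm\bigcup_kV_k$. Take a compact set $C\ni x$ with a base of open neighborhoods $V\supseteq W_1\supseteq W_2\supseteq\cdots$. As $W_k\not\sbst V_k$, there are $n_k\ge k$ and a compact $K_k\sbst W_k$ with $\cD_{K_k}\notin\cF_{n_k}$. The set $K=C\cup\bigcup_kK_k$ is a compact subset of $V$, and $\cD_K$ belongs to no $\cF_{n_k}$. Hence $\cD_K\notin\cF$, a contradiction.
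\end{proof}

Let $V$ be an open set, each compact subset of which lies in a member of $\cD$. Let $W$ be open, with $\cl W\sbst V$. The open sets $U$ with $U\cap W\in\cD$ form a $k$-cover: given a compact $K$, choose $D\in\cD$ including $K\cap\cl W$, and take $U=D\cup(X\sm\cl W)$. Some iterated filter on this cover captures $X$, and its image under $U\mapsto U\cap W$ captures $W$. By Lemma \ref{scott}, $W\in\cD$. Since $V$ is the directed union of these sets $W$, we have $V\in\cD$. This proves Theorem \ref{cons}.
\end{proof}

\begin{rem}
The converse needs some hypothesis, because consonance is not preserved by finite sums (cf.\ \cite{NS}). Let $A=\N^2\cup\{a\}$ be the sequential fan, where a neighborhood of $a$ includes almost all of each column $\{i\}\times\N$. Let $B=\N^2\cup\{b\}$ be the metric fan, where a neighborhood of $b$ includes almost all columns. Then $X=A\oplus B$ is a compact-covering image of a Polish space, so $C_k(X)$ is subsequential. The sets
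$$U_{nm}=X\sm\bigl(\{(i,j)\in A : i>n,\ j\le m\}\cup\{(n,j)\in B : j>m\}\bigr)$$
form an open $k$-cover, and a neighborhood of $\{a,b\}$ lies in only finitely many of them. Hence the open sets that omit $a$, omit $b$, or lie in some $U_{nm}$ form a Scott closed family, which shows that $X$ is not consonant.
\end{rem}

We call $X$ an \emph{$\aleph_0$-space} if it has a countable family $\cN$ of closed sets such that, whenever $K\sbst U$ with $K$ compact and $U$ open, some $N\in\cN$ satisfies $K\sbst N\sbst U$. Michael \cite{Mic} proved that such a space is a compact-covering image of a separable metrizable space, and that $C_k(X)$ is again an $\aleph_0$-space. In particular, $X$ and $C_k(X)$ are Lindel\"of and normal.

\begin{thm}\label{haus}
Let $X$ be an $\aleph_0$-space with property $\delta_k$. Then $C_k(X)$ embeds in a sequential, sequentially compact Hausdorff space with the strong Pytkeev property.
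\end{thm}

The starting point is the known sequential behavior of Kuratowski convergence of closed sets (see \cite{DGL,CHV}). The resulting hyperspaces need not be Hausdorff. We overcome this by splitting their points along maximal almost disjoint families, in the manner of the Mr\'owka--Isbell spaces.

\begin{proof}
Identify $C_k(X)$ with a subspace $E$ of $C_k(M)$, where $M$ is separable and metrizable. Fix a metric on $P=M\times[-\infty,\infty]$. Let $\cQ$ be the family of closed subsets of $P$ that project onto $M$. Identifying functions with graphs, we have $E\sbst\cQ$, and
\begin{equation}\label{min}
\text{if }F\in\cQ,\ f\in E\text{ and }F\sbst f,\text{ then }F=f.
\end{equation}
The sets $E_K=\{f\in E : f\cap K=\emptyset\}$, for compact $K\sbst P$, form a base of $E$. Indeed, if $g\in E_K$, then $|t-g(x)|$ is bounded away from $0$ for $(x,t)\in K$, so $E_K$ is open. The usual basic neighborhoods of $g$ arise from $K=\{(x,t) : x\in L,\ |t-g(x)|\ge\varepsilon\}$, with $L\sbst M$ compact.

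For closed subsets of $P$, write $F_n\to F$ if every open set meeting $F$ meets almost all $F_n$, and every point outside $F$ has a neighborhood missing almost all $F_n$. These limits preserve inclusions, and so are unique. A compact set missing $F$ misses almost all $F_n$. Every sequence in $\cQ$ has a subsequence with a limit in $\cQ$. To see this, pass to a subsequence such that each member of a countable base either meets almost all terms or misses almost all terms. The complement of the union of the basic sets of the second kind is the limit, and it meets each of the compact sets $\{x\}\times[-\infty,\infty]$.

We construct a set $S\supseteq E$ and a map $v:S\to\cQ$. The points of rank $0$ are the elements $f\in E$, with $v(f)=f$. Let $0<\alpha<\omega_1$. Consider the countably infinite sets $\sigma$ of points of rank less than $\alpha$ such that $(v(q))_{q\in\sigma}$ converges to an element of $\cQ\sm E$. Extend the family of sets chosen at earlier stages to a maximal almost disjoint family of such sets. For each newly chosen $\sigma$, add a new point $p$ of rank $\alpha$, put $\sigma_p=\sigma$, and let $v(p)$ be the limit of $(v(q))_{q\in\sigma}$. Let $S$ consist of the points of all countable ranks. Note that $v(p)\in E$ only when $p\in E$.

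Topologize $S$ using two kinds of basic sequences:
\begin{itemize}
\item injective sequences in $\sigma_p$, with limit $p$, for $p\in S\sm E$;
\item injective sequences $(p_n)$ such that $v(p_n)\to f$, with limit $f$, for $f\in E$.
\end{itemize}
Then $S$ is sequential. If $(p_n)$ is basic with limit $p$, then $v(p_n)\to v(p)$. Moreover:
\begin{itemize}
\item[$(*)$] Every sequence in $S$ has a subsequence $(p_n)$ converging to a point $p$ such that $v(p_n)\to v(p)$.
\end{itemize}
Indeed, if there is no constant subsequence, take an injective one whose image under $v$ converges in $\cQ$. If the limit is in $E$, this subsequence is basic. Otherwise, by maximality, infinitely many of its terms lie in a single $\sigma_p$. In particular, $S$ is sequentially compact.

Define filters $\cF_p$ on $E$ by recursion on rank. For $p\in E$, let $\cF_p$ be the principal ultrafilter at $p$. For $p\notin E$, let $\cF_p=\lim_{q\in\sigma_p}\cF_q$. Induction on rank gives
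\begin{equation}\label{miss}
E_K\in\cF_p\quad\text{whenever $K$ is compact and }K\cap v(p)=\emptyset.
\end{equation}
Say that a filter $\cG$ on $E$ \emph{reaches} $F\in\cQ$ if every open set meeting $F$ includes a compact set $K$ with $E\sm E_K\in\cG$.

\begin{lem}\label{reach}
If $\cG_n$ reaches $F_n$ for each $n$, and $F_n\to F$, then $\lim_n\cG_n$ reaches $F$. Consequently, $\cF_p$ reaches $v(p)$ for all $p\in S$.
\end{lem}
\begin{proof}
Let $W$ be open and $z\in W\cap F$. Choose $z_n\in F_n$ converging to $z$. For some $n_0$ and all $n\ge n_0$, the open ball of radius $1/n$ about $z_n$ lies in $W$. It includes a compact $K_n$ with $E\sm E_{K_n}\in\cG_n$. The compact set $K=\{z\}\cup\bigcup_{n\ge n_0}K_n$ is as required. The second assertion follows by induction, since $\cF_f$ reaches $f$ for $f\in E$.
\end{proof}

\begin{lem}\label{emb}
For each open $U\sbst E$, the set $\widetilde U=\{p\in S : U\in\cF_p\}$ is open in $S$. The topology induced by $S$ on $E$ is the original one.
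\end{lem}
\begin{proof}
We check that a basic sequence $(p_n)$ with limit $p\in\widetilde U$ is eventually in $\widetilde U$. For $p\notin E$, this is the definition of $\cF_p$. For $p\in E$, choose a compact $K$ with $p\in E_K\sbst U$. Almost all $v(p_n)$ miss $K$, and \eqref{miss} applies. Thus $\widetilde U$ is open, and clearly $\widetilde U\cap E=U$.

Let $C$ be closed in $S$. We claim that every iterated filter $\cG$ on $C\cap E$ is included in a filter $\cG'$ reaching $v(p)$ for some $p\in C$. This is clear for principal ultrafilters. If $\cG=\lim_n\cG_n$, take $\cG_n'$ and $p_n$ from the induction hypothesis. By $(*)$, there are $p\in C$ and a subsequence with $v(p_{n_i})\to v(p)$. By Lemma \ref{reach}, $\cG'=\lim_i\cG'_{n_i}$ works.

Let $f$ be in the closure of $C\cap E$ in the original topology. By Theorem \ref{delta} and Lemma \ref{crit}, we may choose $\cG$ converging to $f$. Then $E_K\in\cG'$ for all compact $K\sbst P\sm f$, so the open set $P\sm f$ cannot meet $v(p)$. By \eqref{min}, $v(p)=f$, and thus $f=p\in C$.
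\end{proof}

For $p\in S$, let $D(p)$ be the smallest set that contains $p$ and includes $\sigma_q$ for each of its elements $q\notin E$. This set is countable.

\begin{lem}
$S$ is Hausdorff.
\end{lem}
\begin{proof}
We first show, by induction on rank, that each $\cF_p$ contains a closed discrete subset of $E$. Let $p\notin E$, and enumerate $\sigma_p$ injectively as $(p_n)$. For each $f\in E$, the set $v(p)$ meets $P\sm f$, by \eqref{min}. By Lemma \ref{reach}, $f$ has an open neighborhood in $E$ whose complement is in $\cF_p$. Cover $E$ by countably many such neighborhoods $G_1,G_2,\dots$. Choose a closed discrete $A_n\in\cF_{p_n}$, and shrink it within $\cF_{p_n}$ so that it misses each $G_i$ with $i\le n$ and $E\sm G_i\in\cF_{p_n}$. Every $G_i$ then meets only finitely many $A_n$. So $\bigcup_nA_n$ is closed and discrete, and it belongs to $\cF_p$.

Now let $p\ne p'$. The sets $\sigma_q$, for $q\in(D(p)\cup D(p'))\sm E$, form a countable almost disjoint family. Choose pairwise disjoint cofinite subsets $\tau_q\sbst\sigma_q\sm\{p,p'\}$. Let $T$ be the set of last terms of chains $q_0,\dots,q_l$, $l\ge0$, with $q_0=p$ and $q_{i+1}\in\tau_{q_i}$. Define $T'$ in the same way from $p'$. Each point lies in at most one $\tau_q$, and $p,p'$ lie in none, so $T\cap T'=\emptyset$. By induction on rank, $T\cap E\in\cF_q$ for all $q\in T$, and likewise for $T'$.

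Thus $\cF_p$ and $\cF_{p'}$ have disjoint members. By the first paragraph, these can be taken closed in $E$. As $E$ is normal, they lie in disjoint open sets $U$ and $U'$. The sets $\widetilde U$ and $\widetilde{U'}$ separate $p$ from $p'$.
\end{proof}

\begin{lem}
$S$ has the strong Pytkeev property.
\end{lem}
\begin{proof}
Let $\cB$ be a countable base of $P$, containing $\emptyset$ and closed under finite unions. For $B\in\cB$, put $N_B=\{q\in S : v(q)\cap B=\emptyset\}$. Let $\cN_p$ be the countable family consisting of all sets $N_B$ and all cofinite subsets of the sets $\sigma_q$, $q\in D(p)\sm E$. Let $O\sbst S$ be open, $A\sbst S$, and $p\in O\cap\cl A\sm A$. By induction on the rank of $p$, we find $N\in\cN_p$ with $N\sbst O$ and $N\cap A$ infinite.

Case 1: $p\in E$. Let
$$C=\{r\in S : v(q)\sbst v(r)\text{ for some }q\in S\sm O\}.$$
This set is closed: given a basic sequence in $C$, apply $(*)$ to a sequence of witnesses $q$, and use that limits in $\cQ$ preserve inclusions. By \eqref{min}, $p\notin C$. So $A\cup C$ is not closed, and it includes a basic sequence $(a_n)$ with limit $r\notin A\cup C$. Almost all $a_n$ are in $A$.

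Since $v(a_n)\to v(r)$, there are $B_1\sbst B_2\sbst\cdots$ in $\cB$ that cover $P\sm v(r)$, each missing almost all $v(a_n)$. Every $N_{B_k}\cap A$ is infinite. Suppose that for each $k$ there is $q_k\in N_{B_k}\sm O$. Then $(*)$ gives $q\notin O$ such that $v(q)$ misses all $B_k$. Hence $v(q)\sbst v(r)$, contrary to $r\notin C$. So some $N_{B_k}$ lies in $O$.

Case 2: $p\notin E$. The set $\cl A\sm\{p\}$ is not closed, so it includes a basic sequence whose limit is outside it. That limit must be $p$, and thus $\sigma_p\cap\cl A$ is infinite. The set $N=\sigma_p\cap O$ is cofinite in $\sigma_p$. If $N\cap A$ is infinite, we are done. Otherwise, there is $q\in N\cap\cl A\sm A$. It has smaller rank than $p$, and $\cN_q\sbst\cN_p$, so the induction hypothesis applies.
\end{proof}

Theorem \ref{haus} is proved.
\end{proof}

A metrizable space is Lindel\"of exactly when it is separable, and is then an $\aleph_0$-space. Theorem \ref{main} therefore follows from Theorems \ref{delta}, \ref{cons}, \ref{haus} and Corollary \ref{polish}.

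Bouziad \cite{Bou1} proved that a coanalytic separable metrizable space is consonant if, and only if, it is Polish. This gives the following.

\begin{cor}
For a coanalytic separable metrizable space $X$, $C_k(X)$ is subsequential if, and only if, $X$ is Polish. In particular, $C_k(\mathbb Q)$ is not subsequential.\hfill\qed
\end{cor}

In contrast, $C_k(\mathbb Q)$ has the strong Pytkeev property \cite{Ban}. Coanalyticity cannot be dropped in ZFC, since consistently there is an analytic metrizable consonant space that is not Polish \cite{Bou2}.

Finally, we show that the separation axiom in Theorem \ref{haus} is optimal. Recall that $X$ is \emph{hemicompact} if its compact subsets have a countable cofinal subfamily, in which case $C_k(X)$ is metrizable. The first step below adapts an idea of Arhangel'ski\u{\i} and Bella \cite{AB} on fan tightness in countably compact spaces.

\begin{thm}\label{reg}
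Let $X$ be an $\aleph_0$-space. If $C_k(X)$ embeds in a regular sequential $T_1$ space $S$, then $X$ is hemicompact.
\end{thm}
\begin{proof}
Assume that $X$ is not hemicompact. Take $\cN$ as in the definition of an $\aleph_0$-space, closed under finite intersections. Some compact set $K$ lies in no compact member of $\cN$. So there are noncompact closed sets $N_1\supseteq N_2\supseteq\cdots$, almost all of which lie in any given neighborhood of $K$. As $X$ is Lindel\"of, $N_n$ includes a closed discrete set of distinct points $x_{nm}$, $m\in\N$. For each $h\in\NN$, the set
$$K_h=K\cup\{x_{nm} : m\le h(n)\}$$
is compact. By Tietze's theorem, there are $\varphi_n\in C(X)$ with $\varphi_n(x_{nm})=m$. Put $e_{nm}=\max\{0,1-|\varphi_n-m|\}$. Then $0\le e_{nm}\le1$ and $e_{nm}(x_{nm})=1$. For fixed $n$, almost all $e_{nm}$ vanish on any given compact set.

\smallskip\noindent\emph{Step 1.} For each $n$, there is $h\in\NN$ such that the sequence
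$$g^h_m=e_{nm}+\tfrac1n\, e_{m,h(m)}\qquad(m\in\N)$$
has no subsequence converging in $S$.

Otherwise, choose for each $h$ a limit $p_h$ of a subsequence. A closed neighborhood $W$ of $\zero$ in $S$ includes some $[L;k]$ with $L$ compact. Choose $h$ so that all $e_{m,h(m)}$ vanish on $L$. Then almost all $g^h_m$ vanish on $L$, and $p_h\in W$. By regularity, $\zero$ is in the closure of $\{p_h : h\in\NN\}$. Sequential spaces are countably tight, so $\zero\in\cl{\{p_h : h\in H\}}$ for some countable $H$. Let $u\in\NN$ eventually dominate every member of $H$. An open subset of $S$ with trace $[K_u;n]$ contains $p_h$ for some $h\in H$. Hence $g^h_m\in[K_u;n]$ for infinitely many $m$. But $g^h_m(x_{m,h(m)})\ge1/n$, and $x_{m,h(m)}\in K_u$ for almost all $m$, a contradiction.

\smallskip\noindent\emph{Step 2.} For each $n$, denote the sequence provided by Step 1 by $(f_{nm})_{m\in\N}$. Let $A=\{f_{nm} : n,m\in\N\}$. Since $e_{nm}\le f_{nm}\le e_{nm}+1/n$, we have $\zero\in\cl A\sm A$. Taking closures in $S$, put
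$$R_h=\bigcap_k\cl{\{f_{nm} : n\ge k,\ m\le h(n)\}},\qquad R=\bigcup_{h\in\NN}R_h.$$
The neighborhood $[K_h;1]$ shows that $\zero\notin R_h$. Thus $A\cup R$ is not closed. We reach a contradiction by showing that it is sequentially closed.

If $u$ eventually dominates $h$, then $R_h\sbst R_u$. So every sequence in $R$ lies in a single closed set $R_u$. Next, let $f_{n_im_i}\to p$. If some pair $(n_i,m_i)$ occurs infinitely often, then $p\in A$. If not, then by Step 1 each value of $n_i$ occurs finitely often. Choosing $h$ with $m_i\le h(n_i)$ for all $i$, we get $p\in R_h$.
\end{proof}

Thus $C_k(\NN)$ has a Hausdorff sequential extension, but no regular one. We do not know whether property $\delta_k$ always yields a Hausdorff sequential extension when $X$ is not an $\aleph_0$-space.

\section{The topology of pointwise convergence}\label{Cp}

A space is \emph{Menger} if, given open covers $\cW_1,\cW_2,\dots$, one can choose finite subfamilies $\cW_n'\sbst\cW_n$ whose union is a cover. It is \emph{Hurewicz} if the choice can be made so that each point is covered by almost all $\cW'_n$, and \emph{Rothberger} if a cover can be obtained with each $\cW'_n$ a singleton. An \emph{$\omega$-cover} of $X$ is a family of subsets such that each finite subset of $X$ lies in one of them. Again, $X$ may be a member.

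Bardyla, \v{S}upina and Zdomskyy \cite{BSZ} showed that, if $\mathfrak p=\mathfrak c$, the Pytkeev property of $C_p(X)$ is strictly weaker than the Fr\'echet--Urysohn property. A larger gap had been predicted; see also the problem posed in \cite{SPM}.

\begin{conj}[Tsaban--Zdomskyy \cite{TZ}]\label{conj}
Under the Continuum Hypothesis, some non-Menger set $X\sbst\NN$ has a function space $C_p(X)$ with the Pytkeev property.
\end{conj}

In \cite{TZ}, the Hurewicz and Rothberger properties of $X$ are derived from the Pytkeev property of $C_p(X)$ under additional assumptions, such as the covering property $\mathsf U_{fin}(\mathcal O,\Omega)$. No additional assumption is needed.

\begin{thm}\label{hr}
If $C_p(X)$ has the Pytkeev property, then every finite power of $X$ is Hurewicz and Rothberger.
\end{thm}
\begin{proof}
The main point is the following lemma. Its use of a totally bounded metric goes back to Miller's theorem on strong measure zero in \cite{ST}. Here the radius is allowed to shrink along the enumeration of each cover.

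\begin{lem}\label{key}
Assume that $C_p(X)$ has the Pytkeev property, and let $\cU_1,\cU_2,\dots$ be open $\omega$-covers of $X$. There is an $\omega$-cover $\{X_k : k\in\N\}$ of $X$ such that each $X_k$ lies in a member of $\cU_n$ for infinitely many $n$.
\end{lem}
\begin{proof}
If $X\in\cU_n$ for infinitely many $n$, take $X_k=X$. Otherwise, discard finitely many covers, so that $X\notin\cU_n$ for all $n$.

Let $B_n$ be the set of continuous $f:X\to[0,1]$ such that $f^{-1}[0,1)$ lies in a member of $\cU_n$. Then $\zero\in\cl{B_n}\sm B_n$. Picking a point from each of the sets given by the Pytkeev property, we obtain $f_{nm}\in B_n$ with $\zero\in\cl{\{f_{nm} : m\in\N\}}$. Define $\psi:X\to[0,1]^{\N\times\N}$ by $\psi(x)=(f_{nm}(x))_{n,m}$. Fix a compatible metric $d$ on this cube, and finite subsets $D_j$ such that every point of the cube is at distance less than $1/j$ from $D_j$. Let $A$ consist of the functions
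$$g_{n,m,T}(x)=\max\{f_{nm}(x),\ m\cdot d(\psi(x),T)\},$$
where $n,m\in\N$, $T\sbst D_{n\cdot m}$ and $1\le|T|\le n$.

As $f_{nm}\ne\zero$, we have $\zero\notin A$. Let $F\sbst X$ be finite and nonempty, and let $n\ge|F|$. Choose $m$ with $f_{nm}\in[F;n]$, and then $T$ as above with $d(\psi(x),T)<1/(nm)$ for all $x\in F$. Then $g_{n,m,T}\in[F;n]$. Hence $\zero\in\cl A$.

Let $A_1,A_2,\dots\sbst A$ be infinite sets witnessing the Pytkeev property, and put
$$X_k=\{x\in X : g(x)<1\text{ for all }g\in A_k\}.$$
If $A_k\sbst[F;1]$, then $F\sbst X_k$, so these sets form an $\omega$-cover.

Fix $k$. There are infinitely many triples $(n,m,T)$ with $g_{n,m,T}\in A_k$. For each of them, $X_k\sbst f_{nm}^{-1}[0,1)$, so $X_k$ lies in a member of $\cU_n$. If infinitely many values of $n$ occur, we are done.

Otherwise, some $n$ occurs with arbitrarily large $m$. For each such $m$, the set $\psi[X_k]$ is covered by at most $n$ balls of radius $1/m$. Hence it has at most $n$ points. Take a finite $F\sbst X_k$ with $\psi[F]=\psi[X_k]$. For every $l$, some $f_{lj}$ is smaller than $1$ on $F$. Being a coordinate of $\psi$, it is smaller than $1$ on $X_k$. So $X_k$ lies in a member of every $\cU_l$.
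\end{proof}

Let $\cW_1,\cW_2,\dots$ be open covers of $X^r$. For finite $F\sbst X$, every open set including $F^r$ includes $U^r$ for some open $U\supseteq F$. Therefore the families $\cU_n$ defined below are $\omega$-covers. Note also that the sets given by Lemma \ref{key} satisfy $X^r=\bigcup_kX_k^r$.

For the Hurewicz property, let $\cU_n$ consist of the open sets $U$ such that, for each $i\le n$, finitely many members of $\cW_i$ cover $U^r$. Apply Lemma \ref{key}. For all $k$ and $i$, finitely many members of $\cW_i$ cover $X_k^r$. Choose a finite $\cW_i'\sbst\cW_i$ covering $X_1^r\cup\dots\cup X_i^r$. Each point of $X^r$ is covered by almost all $\cW_i'$.

For the Rothberger property, partition $\N$ into infinite sets $I_n$. Let $\cU_n$ consist of the open sets $U$ such that $U^r$ can be covered by choosing one member from each $\cW_i$, $i\in I_n$. Apply Lemma \ref{key}, and pick distinct numbers $n_k$ such that $X_k$ lies in a member of $\cU_{n_k}$. Use the indices in $I_{n_k}$ to cover $X_k^r$, and choose arbitrarily at the remaining indices.
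\end{proof}

\begin{cor}
If $C_p(X)$ has the Pytkeev property, then $X$ is Menger. Thus, a set as in Conjecture \ref{conj} cannot exist.\hfill\qed
\end{cor}

\end{document}
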